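\documentclass{amsart}
\title{Borel's Conjecture, trees and Cantor cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsfonts}
\usepackage{amsmath, amsthm, amssymb}
\newtheorem{theorem}{{\bf Theorem}}
\newtheorem{lemma}[theorem]{{\bf Lemma}}
\newtheorem{corollary}[theorem]{{\bf Corollary}}
\newtheorem{problem}{{\bf Problem}}

\newcommand{\reals}{{\mathbb R}}
\newcommand{\poset}{{\mathbb P}}
\newcommand{\BC}{{\sf BC}}
\newcommand{\KH}{{\sf KH}}
\newcommand{\cube}[1]{{}^{#1}2}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\pf}{{\flushleft{\bf Proof:}} }

\begin{document}
\maketitle
\begin{abstract}
The generalized Borel Conjecture $\BC_\kappa$ of Galvin and Scheepers says that Rothberger bounded subsets of $\aleph_0$-bounded groups of weight $\kappa$ have at most $\kappa$ elements. We prove in {\sf ZFC} that $\BC_\kappa$ is equivalent to its instance for the single group $\cube{\kappa}$, and to a perfect set principle for trees of cardinality $\kappa$. The same construction turns every $(\kappa,\aleph_1)$ Kurepa family into a Rothberger subspace of $\cube{\kappa}$ with more than $\kappa$ points. We also show:
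\begin{enumerate}
\item In the constructible universe $\BC_\kappa$ fails for every infinite $\kappa$.
\item $\BC_{\aleph_1}$ is equiconsistent with an inaccessible cardinal. Relative to a proper class of inaccessible cardinals, {\sf GCH} is consistent with $\BC_\kappa$ for all regular uncountable $\kappa$.
\item Relative to an inaccessible cardinal, $\BC_{\aleph_1}$ can fail while all Rothberger spaces of weight $\aleph_1$ have at most $\aleph_1$ points.
\item Relative to a supercompact cardinal, {\sf GCH} is consistent with $\BC_{\aleph_\omega}$.
\end{enumerate}
This solves four of the six problems of Galvin and Scheepers.
\end{abstract}

A subset $X$ of a topological group is \emph{Rothberger bounded} if, given neighborhoods $U_n$ ($n<\omega$) of the identity, one can cover $X$ by left translates $g_nU_n$. For the real line, and for compact metrizable groups, these are the sets of strong measure zero. Borel's Conjecture $\BC$ \cite{Borel} asserts that such sets of reals are countable. It is false under the Continuum Hypothesis \cite{sierpinski} and true in Laver's model \cite{laver}. Carlson \cite{Carlson} proved that the choice of the real line is immaterial: $\BC$ implies that all strong measure zero metric spaces are countable.

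A topological group is \emph{$\aleph_0$-bounded} if countably many translates of any neighborhood of the identity cover it. For infinite cardinals $\kappa$, Galvin and Scheepers \cite{GS} introduced the statements

\vspace{0.1in}
\begin{tabular}{lp{3.5in}}
$\BC_\kappa$: & No $\aleph_0$-bounded group of weight $\kappa$ has a Rothberger bounded subset with more than $\kappa$ elements.\\
$\BC(\cube{\kappa},\kappa)$: & The group $\cube{\kappa}$ has no such subset.
\end{tabular}
\vspace{0.1in}

For uncountable $\kappa$, let $\KH(\kappa,\aleph_1)$ say that some family of more than $\kappa$ subsets of $\kappa$ has only countably many intersections with each countable set. By Theorem 11 of \cite{GS},
\begin{equation}\label{known}
\BC_\kappa\ \Rightarrow\ \BC(\cube{\kappa},\kappa)\ \Rightarrow\ \neg\KH(\kappa,\aleph_1),
\end{equation}
and both arrows reverse under $\BC$. All models of $\BC_\kappa$ in \cite{GS} satisfy $\BC$. The first four problems of that paper are:
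\begin{enumerate}
\item[(P1)] Does $\BC(\cube{\kappa},\kappa)$ fail for all $\kappa$ in ${\mathbf L}$?
\item[(P2)] Can $\BC(\cube{\kappa},\kappa)$ hold without $\BC$, in particular for $\kappa=\aleph_1$ or $\kappa=\aleph_\omega$?
\item[(P3)] Does $\BC(\cube{\kappa},\kappa)$ follow from its restriction to Rothberger subspaces?
\item[(P4)] Does $\BC(\cube{\kappa},\kappa)$ imply $\BC_\kappa$?
\end{enumerate}
Here a space is \emph{Rothberger} if from any sequence of open covers one can pick one member each so that the picked sets form a cover. Scheepers \cite{Scheepers} treated (P2) for $\kappa=\aleph_3$, with a large continuum, and deduced from theorems of Jensen the cases of (P1) in which $\kappa$ is regular or of countable cofinality. He left open the cases $\aleph_1$ and $\aleph_\omega$ of (P2) and the remaining case of (P1).

We answer all four problems. The main result is Theorem \ref{main}, which extends Carlson's theorem to every weight and so answers (P4) positively in {\sf ZFC}. The difficulty is that replacing real coordinates by binary expansions is not uniformly continuous: a small box in $n$ coordinates can be cut into $2^n$ pieces. We instead replace a sequence by the chain of its initial segments, and show that covering properties of these chains are decided on finitely branching subtrees. This is done in Sections 1 and 2. Section 3 answers (P1) positively. In Section 4 we answer (P2) positively and show that (P3) is independent of {\sf ZFC}, relative to an inaccessible cardinal. The other two problems of \cite{GS}, on $\BC_\kappa$ for all $\kappa$ at once and on the exact strength of $\BC_{\aleph_\omega}$, are not settled here.

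All spaces and groups are Tychonoff. Subsets of a set $I$ are identified with points of $\cube{I}$, and $X\res C$ denotes $\{x\res C:x\in X\}$. Strong measure zero is preserved by countable unions and by uniformly continuous maps. In particular, for subsets of a compact metrizable space it does not depend on the metric. We use the following from \cite{GS}, Lemmas 4 and 5.

\begin{lemma}[Galvin, Scheepers]\label{proj} Let $X$ be a subset of a product of topological groups.
\begin{enumerate}
\item $X$ is Rothberger bounded if, and only if, $X\res C$ is Rothberger bounded for all countable $C$.
\item $X$ is Rothberger if, and only if, it is Lindel\"of and $X\res C$ is Rothberger for all countable $C$.
\end{enumerate}
\end{lemma}

\section{Covering properties of spaces of paths.}

A \emph{tree} is a partial order in which the predecessors of each element are well ordered. A \emph{path} is a downward closed chain, possibly empty. The set $P(T)$ of paths of a tree $T$ is closed in $\cube{T}$, hence compact. This is a version of the coarse wedge topology, for which see \cite{NyikosTrees}. A path has \emph{countable cofinality} if it has a cofinal subset of order type $\omega$.

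A \emph{fan} is a nonempty tree of height at most $\omega$ with finite levels. A \emph{fan in $T$} is a subset of $T$ which is a fan in the inherited order. It need not be downward closed, and its levels need not lie in levels of $T$. For a fan $S$ let $[S]\subseteq\cube{S}$ be the compact metrizable space of maximal chains of $S$. Let $A_n(S)$ consist of the $n$-th level of $S$ together with the maximal elements of $S$ on lower levels. This is a finite antichain which every maximal chain meets exactly once. It therefore induces a clopen partition of $[S]$, and the meshes of these partitions tend to zero.

The first part of the next proof is the classical argument that compact non-Archimedean spaces are metrizable (see \cite{NyikosNA}).

\begin{lemma}\label{fanlemma} Let $T$ be a nonempty tree and let $E\subseteq P(T)$ be a nonempty closed set of maximal paths. There is a fan $S$ in $T$ such that:
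\begin{enumerate}
\item The map $p\mapsto p\cap S$ is a homeomorphism from $E$ onto $[S]$.
\item If $p$ is a non-isolated point of $E$, then $p\cap S$ is cofinal in $p$.
\end{enumerate}
\end{lemma}
\pf Put $E_t=\{p\in E:t\in p\}$, and let $\mathcal B$ be the family of nonempty sets of this form. They are clopen in $E$, and any two are nested or disjoint. For $p\in E$ the compact sets $E_t$, $t\in p$, decrease, and their intersection is $\{p\}$ because $p$ is maximal. So $\mathcal B$ is a base of $E$.

Let $B\in\mathcal B$. By compactness $E\setminus B$ is a union of finitely many $B_1,\dots,B_k\in\mathcal B$. A member of $\mathcal B$ which includes $B$ must include each $B_i$ that it meets. Hence only finitely many members of $\mathcal B$ include $B$. The maximal members of $\mathcal B$ now form a disjoint open cover of $E$. Likewise, if $B\in\mathcal B$ has more than one point, the members that are maximal among those properly included in $B$ form a disjoint open cover of $B$. These covers are finite, and so $(\mathcal B,\supseteq)$ is a fan.

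For $B\in\mathcal B$ the set $\{t:E_t=B\}$ is a chain. Let $t_B$ be its least element. Then $B\mapsto t_B$ is an isomorphism from $(\mathcal B,\supseteq)$ onto a fan $S$ in $T$, and $p\cap S=\{t_B:p\in B\}$ for $p\in E$. This chain is maximal and determines $p$, since $\bigcap\{B:p\in B\}=\{p\}$. By compactness every maximal chain of $S$ arises in this way. A continuous bijection of compact spaces is a homeomorphism, so (1) holds. If some $t\in p$ lies above all of $p\cap S$, then $E_t=\{p\}$. This gives (2). $\Box$

\begin{lemma}\label{lindelof} Let $Z\subseteq P(T)$. If every path outside $Z$ is maximal and has countable cofinality, then $Z$ is Lindel\"of.
\end{lemma}
\pf Let $\mathcal U$ be a cover of $Z$ by open subsets of $P(T)$, and put $E=P(T)\setminus\bigcup\mathcal U$. It suffices to show that $E$ is a ${\sf G}_\delta$ set, for then $\bigcup\mathcal U$ is $\sigma$-compact. We may assume that $E\neq\emptyset$. Take $S$ as in Lemma \ref{fanlemma}. Since $E$ is compact and metrizable, it has only countably many isolated points. Adding to $S$ a countable cofinal subset of each of them, we get a countable set $R$ such that $p\cap R$ is cofinal in $p$ for all $p\in E$.

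If $z\in P(T)$ and $z\cap R=p\cap R$ for some $p\in E$, then $z\supseteq p$, and so $z=p$. Thus $E$ is the preimage in $P(T)$ of a closed subset of the metrizable space $\cube{R}$. $\Box$
\vspace{0.1in}

By a \emph{set of sequences} we mean a nonempty set $X$ of functions whose common domain is a limit ordinal $\gamma>0$. Its tree is
\[
T(X)=\{x\res\alpha:x\in X,\ \alpha<\gamma\},
\]
ordered by inclusion. For $y\in T(X)\cup X$ let $c(y)=\{t\in T(X):t\subsetneq y\}$. A chain $b\subseteq T(X)$ is \emph{realized} if $\bigcup b\subseteq x$ for some $x\in X$. Every chain with an upper bound in $T(X)$ is realized. A \emph{trace} of $X$ is a space of the form
\[
X(S)=\{b\in[S]:b\mbox{ is realized}\},
\]
where $S$ is a fan in $T(X)$. Finally, define
\[
Z(X)=\{p\in P(T(X)):p\mbox{ is realized or does not have countable cofinality}\}.
\]
The map $c$ injects $X$ into $Z(X)$.

\begin{theorem}\label{pathspace} Let $X$ be a set of sequences.
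\begin{enumerate}
\item If all traces of $X$ have strong measure zero, then $Z(X)$ is Rothberger bounded in $\cube{T(X)}$.
\item If all traces of $X$ are Rothberger, then $Z(X)$ is Rothberger.
\end{enumerate}
\end{theorem}
\pf A path outside $Z(X)$ has countable cofinality and no upper bound, so it is maximal. By Lemma \ref{lindelof}, $Z(X)$ is Lindel\"of. In view of Lemma \ref{proj}, we fix a nonempty countable $R\subseteq T(X)$ and prove the covering property in question for
\[
Y=\{z\cap R:z\in Z(X)\}\subseteq P(R).
\]
Let $\mathcal U_n$, $n<\omega$, be covers of $Y$ by open subsets of $\cube{R}$. In case (1), each $\mathcal U_n$ consists of the translates of one neighborhood of the identity.

Choose $U_{2n}\in\mathcal U_{2n}$ so that these sets cover the countable subset $\{c(t)\cap R:t\in R\}$ of $Y$. Put
\[
E=P(R)\setminus\bigcup_{n<\omega}U_{2n}.
\]
If $p\subsetneq p'$ are paths of $R$, then $p=c(t)\cap R$ for the least $t\in p'\setminus p$. Therefore $E$ consists of maximal paths of $R$. We may assume that $E\neq\emptyset$. Apply Lemma \ref{fanlemma} to the tree $R$ to get a fan $S\subseteq R$ and the homeomorphism $h:E\rightarrow[S]$, $h(p)=p\cap S$. We claim that $h[E\cap Y]$ is a closed subset of $X(S)$.

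Let $p=z\cap R$ belong to $E$, where $z\in Z(X)$. If $p\cap S$ has an upper bound in $z$, it is realized. Otherwise it has order type $\omega$ and is cofinal in $z$. Then $z$ is realized by the definition of $Z(X)$, and so is $p\cap S$. Thus $h[E\cap Y]\subseteq X(S)$.

Conversely, let $p$ be a non-isolated point of $E$ such that $\bigcup(p\cap S)\subseteq x$ for some $x\in X$. As $p\cap S$ is cofinal in $p$, we have $p\subseteq c(x)\cap R$. Equality holds by maximality, and so $p\in Y$. Thus $X(S)\setminus h[E\cap Y]$ consists of isolated points, and the claim follows.

In case (2) the claim shows that $E\cap Y$ is Rothberger. In case (1) it shows that $E\cap Y$ has strong measure zero, because $h^{-1}$ is uniformly continuous. In either case we can cover $E\cap Y$ by sets $U_{2n+1}\in\mathcal U_{2n+1}$. Then $\{U_n:n<\omega\}$ covers $Y$. $\Box$
\vspace{0.1in}

For an unbounded, eventually increasing $\omega_1$-sequence in ${}^{\omega}\omega$, the space $Z(X)$ is Rothberger's classical concentrated set. The next lemma supplies the hypotheses of Theorem \ref{pathspace} in general.

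\begin{lemma}\label{traces} Let $X\subseteq\prod_{\alpha<\gamma}G_\alpha$ be a set of sequences, where the $G_\alpha$ are topological groups.
\begin{enumerate}
\item If $X$ is Rothberger bounded, its traces have strong measure zero.
\item If $X$ is Rothberger, its traces are Rothberger.
\item If $X\res C$ is countable for all countable $C$, its traces are countable.
\end{enumerate}
\end{lemma}
\pf Let $S$ be a fan in $T(X)$. The set $X'$ of those $x\in X$ which extend a member of $A_n(S)$ for every $n$ is closed in $X$. The map $\pi(x)=c(x)\cap S$ takes $X'$ onto $X(S)$.

Distinct $s,t\in A_n(S)$ are incomparable, so they differ at some coordinate $\alpha$ in both domains. Choose such an $\alpha$, and a neighborhood $V$ of the identity of $G_\alpha$ with $s(\alpha)^{-1}t(\alpha)\notin V^{-1}V$. There are finitely many such pairs $s,t$. Hence there is a neighborhood $U_n$ of the identity of the product such that no left translate of $U_n$ contains extensions of two different members of $A_n(S)$. So $\pi$ maps each set $X'\cap gU_n$ into a single piece of the $n$-th partition of $[S]$. This proves (1). It also shows that $\pi$ is continuous, which proves (2). For (3), note that $\pi(x)$ is determined by the values of $x$ at the countably many coordinates chosen above. $\Box$

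\section{$\BC_\kappa$ and the group $\cube{\kappa}$.}

Call a set of sequences $X$ \emph{$\kappa$-wide} if $|T(X)|\le\kappa<|X|$.

\begin{theorem}\label{main} For each infinite cardinal $\kappa$ the following are equivalent:
\begin{enumerate}
\item In any topological group whose identity is the intersection of at most $\kappa$ open sets, Rothberger bounded sets have at most $\kappa$ elements.
\item $\BC_\kappa$.
\item $\BC(\cube{\kappa},\kappa)$.
\item Every $\kappa$-wide set has a trace which is not of strong measure zero.
\end{enumerate}
\end{theorem}
\pf The implications (1)$\Rightarrow$(2)$\Rightarrow$(3) are immediate.

\underline{(3)$\Rightarrow$(4):} Let $X$ be a counterexample to (4). By Theorem \ref{pathspace}, $Z(X)$ is a Rothberger bounded subset of $\cube{T(X)}$ with more than $\kappa$ elements. This group embeds in $\cube{\kappa}$, so (3) fails.

\underline{(4)$\Rightarrow$(1):} Let $G$ be a group as in (1), and let $Y\subseteq G$ be Rothberger bounded with $|Y|>\kappa$. The Birkhoff--Kakutani construction gives continuous left invariant pseudometrics $d_\alpha\le 1$, $\alpha<\kappa$, which separate the points of $G$. For each $\alpha$ and each $\epsilon>0$, countably many $d_\alpha$-balls of radius $\epsilon$ cover $Y$. So $Y$ has a countable $d_\alpha$-dense subset $D_\alpha$. The functions
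\[
y\mapsto d_\alpha(y,a)\qquad(\alpha<\kappa,\ a\in D_\alpha)
\]
separate the points of $Y$. Each has arbitrarily small oscillation on all left translates of a suitable neighborhood of the identity. Together they therefore map $Y$ bijectively onto a set $X\subseteq{}^{\kappa}[0,1]$ which is Rothberger bounded in ${}^{\kappa}\reals$.

Let $\gamma\le\kappa$ be least with $|X\res\gamma|>\kappa$. If $\gamma$ is a limit ordinal, then $X\res\gamma$ is $\kappa$-wide, and by Lemma \ref{traces} it contradicts (4).

If $\gamma=\alpha+1$, then $\{x(\alpha):x\in X\}$ is a strong measure zero subset of $[0,1]$ with more than $\kappa$ elements. An interval of length at most $2^{-k}$ meets at most three closed dyadic intervals of length $2^{-k}$. Hence the binary expansions of these elements form a strong measure zero subset of $\cube{\omega}$. This set is $\kappa$-wide, and again Lemma \ref{traces} contradicts (4). $\Box$

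\begin{theorem}\label{spaces} For each infinite cardinal $\kappa$ the following are equivalent:
\begin{enumerate}
\item Rothberger spaces of weight at most $\kappa$ have at most $\kappa$ points.
\item Rothberger subspaces of $\cube{\kappa}$ have at most $\kappa$ points.
\item Every $\kappa$-wide set has a trace which is not Rothberger.
\end{enumerate}
\end{theorem}
\pf Rothberger spaces are zero-dimensional (\cite{GS}, Section 1), so (1) and (2) are equivalent. Theorem \ref{pathspace} gives (2)$\Rightarrow$(3). Suppose that $X\subseteq\cube{\kappa}$ is Rothberger and $|X|>\kappa$. The least $\gamma$ with $|X\res\gamma|>\kappa$ is a limit ordinal. So $X\res\gamma$ is $\kappa$-wide and Rothberger, and (3) fails by Lemma \ref{traces}. $\Box$

\begin{corollary}\label{kurepa} If $\KH(\kappa,\aleph_1)$ holds, then $\cube{\kappa}$ has a Rothberger subspace with more than $\kappa$ points.
\end{corollary}
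\pf Let $X\subseteq\cube{\kappa}$ witness $\KH(\kappa,\aleph_1)$, and take the least $\gamma$ with $|X\res\gamma|>\kappa$. Then $X\res\gamma$ is $\kappa$-wide, and its traces are countable by Lemma \ref{traces}. Apply Theorem \ref{spaces}. $\Box$
\vspace{0.1in}

Theorem 9 of \cite{GS} obtains a Rothberger bounded set from the same hypothesis. For $\kappa=\aleph_1$, Juh\'asz and Weiss \cite{JW} built large Lindel\"of spaces from Kurepa trees without Aronszajn subtrees, and Dias and Tall \cite{DT} built large indestructibly Lindel\"of compact spaces from arbitrary Kurepa trees.

\begin{corollary}\label{underBC} Assume $\BC$. Then for each infinite $\kappa$ the statements of Theorems \ref{main} and \ref{spaces} are all equivalent. In particular, {\rm (P3)} has a positive answer.
\end{corollary}
\pf Under $\BC$, both strong measure zero and the Rothberger property of a trace amount to its countability. $\Box$
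\vspace{0.1in}

Carlson \cite{Carlson} showed that a strong measure zero metric space of cardinality less than $2^{\aleph_0}$ is equinumerous with a strong measure zero set of reals. Below $\aleph_\omega$ this restriction can be dropped.

\begin{corollary}\label{continuum} Let $0<n<\omega$. If some strong measure zero metric space has cardinality $\aleph_n$, then so does some strong measure zero set of reals.
\end{corollary}
\pf As in the proof of Theorem \ref{main} we get a Rothberger bounded set $X\subseteq{}^{\omega}\reals$ of cardinality $\aleph_n$. If its projection to some coordinate has cardinality $\aleph_n$, we are done. Otherwise $|T(X)|\le\aleph_{n-1}$, so the countable subsets of $T(X)$ have a cofinal family of cardinality at most $\aleph_{n-1}$. Hence one countable $R\subseteq T(X)$ includes $c(x)$ for $\aleph_n$ many $x\in X$. By Lemma \ref{traces} and Theorem \ref{pathspace} these chains form a strong measure zero subset of $\cube{R}$, and $\cube{R}$ embeds in the real line. $\Box$

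\section{$\BC_\kappa$ in the constructible universe.}

The following is due to Solovay for $\kappa=\aleph_1$, and to Jensen for regular $\kappa$ and for $\kappa$ of countable cofinality (see \cite{Devlin}, Chapter VII, and \cite{Scheepers}). We give a version of Jensen's condensation argument which does not depend on the cofinality.

\begin{theorem}\label{inL} If ${\mathbf V}={\mathbf L}$, then $\KH(\kappa,\aleph_1)$ holds for every uncountable $\kappa$. Consequently $\BC(\cube{\kappa},\kappa)$ fails for every infinite $\kappa$.
\end{theorem}
\pf The second assertion follows from the first, (\ref{known}) and {\sf CH}. For the first we may assume that $\kappa\ge\aleph_2$. Let $B$ be the set of limit ordinals strictly between $\kappa$ and $\kappa^+$. For $\beta\in B$ and $x\subseteq\kappa$, let $\Th_\beta(x)$ be the set of pairs $(\varphi,s)$ such that $s$ is a finite sequence from $x$ and $L_\beta\models\varphi(s)$.

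The set $\mathcal T=\{\Th_\beta(\kappa):\beta\in B\}$ has more than $\kappa$ elements. For otherwise $\mathcal T$ is a definable element of $L_{\kappa^+}$. The elements definable in $L_{\kappa^+}$ from ordinals below $\kappa$ form an elementary submodel which includes $\kappa+1$. This submodel is therefore transitive, and equals $L_\beta$ for some $\beta\in B$. Then $\Th_\beta(\kappa)\in\mathcal T\subseteq L_\beta$, so $\Th_\beta(\kappa)$ is definable over $L_\beta$ from ordinals below $\kappa$. This contradicts Tarski's theorem.

Put $a_\beta=\{\Th_\beta(\gamma):\omega_1<\gamma<\kappa\}$. These are more than $\kappa$ sets, and by {\sf GCH} their union $W$ has cardinality $\kappa$. A member $\Th_\beta(\gamma)$ of $W$ determines $\gamma$, which we call its index, and it determines $\Th_\beta(\gamma')$ for all $\gamma'<\gamma$. Let $C\subseteq W$ be countable. We must show that there are countably many sets $a_\beta\cap C$.

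Only countably many of them are empty or have a member of largest index. For each of the others, the supremum $\lambda$ of the indices lies in the closure of the set of indices of $C$, which is countable. So fix $\lambda$, and consider only those $\beta$ for which the indices of $a_\beta\cap C$ form a cofinal subset of $\lambda$. Take a countable $M\prec L_{\kappa^{++}}$ with $C\in M$, and put $x=M\cap\lambda$ and $\delta=M\cap\omega_1$. For each such $\beta$ we have
\begin{equation}\label{inM}
\Th_\beta(\gamma)\in M\mbox{ for all }\gamma\in x,
\end{equation}
because $\Th_\beta(\gamma)$ is a restriction of a member of $C$.

Let $H_\beta\prec L_\beta$ consist of the elements definable in $L_\beta$ from members of $x$. Suppose that $\xi<\lambda$ is defined by $\varphi$ from a sequence $s$ of members of $x$. Take $\gamma\in x$ above $\xi$ and all terms of $s$. Then $\xi$ can be read off from $\varphi$, $s$ and $\Th_\beta(\gamma)$, so $\xi\in M$ by (\ref{inM}). Thus $H_\beta\cap\lambda=x$.

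By condensation $H_\beta$ collapses to some $L_{\eta_\beta}$. On $x$ the collapsing map is the order isomorphism onto the order type of $x$, whatever $\beta$ is. Hence $\eta_\beta$ determines $\Th_\beta(x)$. The collapse sends $\omega_1$ to $\delta$, so $\delta$ is uncountable in $L_{\eta_\beta}$. As $\delta$ is countable in some countable level of ${\mathbf L}$, there are only countably many possible values of $\eta_\beta$, and so of $\Th_\beta(x)$.

Finally, $\Th_\beta(x)$ determines $a_\beta\cap C$. Indeed, let $t\in C$ have index $\gamma<\lambda$. Then $\gamma\in x$, and both $t$ and $\Th_\beta(\gamma)$ are in $M$. They are therefore equal exactly when $t\cap M=\Th_\beta(x\cap\gamma)$. $\Box$

\section{Consistency results}

We write $\Col(\kappa,<\lambda)$ for the L\'evy collapse of an inaccessible cardinal $\lambda$ to $\kappa^+$. The first two results rest on Silver's splitting argument \cite{silver}, in the following form.

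Let ${\mathbb Q}$ be a suborder of $\poset$. A \emph{retraction} is an order preserving map $p\mapsto\bar p$ from $\poset$ to ${\mathbb Q}$ such that $\bar q=q$ for $q\in{\mathbb Q}$, $p\le\bar p$ for $p\in\poset$, and for each $q\le\bar p$ in ${\mathbb Q}$ there is a condition $p+q\le p$ whose image is $q$. In this situation ${\mathbb Q}$ is a complete suborder of $\poset$. Moreover,
\begin{equation}\label{down}
\mbox{if }\dot T\mbox{ is a }{\mathbb Q}\mbox{-name and }p\Vdash\check t\in\dot T,\mbox{ then }\bar p\Vdash\check t\in\dot T.
\end{equation}
For if $q\le\bar p$ in ${\mathbb Q}$ forced the opposite, then $p+q$ would force both.

\begin{lemma}\label{split} Let $\kappa$ be regular and uncountable, and let $\poset$ be a forcing which adds no bounded subsets of $\kappa$ and has a retraction onto ${\mathbb Q}$. Suppose that $p$ forces that $\dot y\in\cube{\kappa}$ is not in the extension by ${\mathbb Q}$. Then there are conditions $q_n\in{\mathbb Q}$, increasing ordinals $\delta_n<\kappa$, and conditions $p_s\le p$ and sequences $y_s$ for $s\in\cube{<\omega}$, such that:
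\begin{enumerate}
\item $p_t\le p_s$ whenever $s\subseteq t$.
\item For $s\in\cube{n}$ we have $\bar p_s=q_n$ and $p_s\Vdash\dot y\res\delta_n=\check y_s$.
\item For each $n$ the sequences $y_s$, $s\in\cube{n}$, are distinct.
\end{enumerate}
Thus $\phi(z)=\bigcup_{n<\omega}y_{z\res n}$ is a continuous injection of $\cube{\omega}$ into $\cube{\delta}$, where $\delta=\sup_n\delta_n<\kappa$.
\end{lemma}
\pf Each $r\le p$ has two extensions with the same image in ${\mathbb Q}$ which decide some value of $\dot y$ differently. Suppose not, and let $G$ be generic with $r\in G$. If $r',r''\le r$ have images in $G\cap{\mathbb Q}$, take $q\in G\cap{\mathbb Q}$ below both images. Considering $r'+q$ and $r''+q$, we see that $r'$ and $r''$ do not disagree about any value of $\dot y$. All extensions of $r$ in $G$ are among these conditions. So $\dot y^G$ can be computed from $G\cap{\mathbb Q}$, a contradiction.

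Start with $p_\emptyset=p$ and $\delta_0=0$. Given level $n$, treat the $s\in\cube{n}$ in turn, splitting $p_s+q$ as above, where $q$ is the last image obtained so far. Choose $\delta_{n+1}>\delta_n$ above the finitely many coordinates of disagreement. Go through the $2^{n+1}$ resulting conditions in the same manner, extending each to decide $\dot y\res\delta_{n+1}$. Let $q_{n+1}$ be the last image obtained, and replace each of these conditions $r$ by $r+q_{n+1}$. $\Box$

\subsection{Consistency of ${\sf GCH}+\BC_\kappa$ for all regular uncountable $\kappa$.}

It is well known that Silver's argument produces Cantor subtrees in the L\'evy model; see \cite{LS} for related perfect set properties. By Theorem \ref{main} this is enough to control all groups.

\begin{theorem}\label{levy} Let $\kappa$ be regular and uncountable, and let $\lambda>\kappa$ be inaccessible. Then $\Col(\kappa,<\lambda)$ forces $\BC_\kappa$. This persists in every further extension which adds no subsets of $\kappa$.
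\end{theorem}
\pf Let $G$ be generic, and let $G_\beta$ be its part in $\Col(\kappa,<\beta)$. In $V[G]$, or in a further extension as described, let $Y\subseteq\cube{\kappa}$ have more than $\kappa$ elements. Since $2^{<\kappa}=\kappa$ there, $T=T(Y)$ is in $V[G]$. By the $\lambda$-chain condition $T\in V[G_\beta]$ for some $\beta<\lambda$. The set $\cube{\kappa}\cap V[G_\beta]$ has cardinality $\kappa$ in $V[G]$, so some $y\in Y$ is in $V[G]\setminus V[G_\beta]$.

Take a $\Col(\kappa,<\beta)$-name $\dot T$ for $T$ and a name $\dot y$ for $y$. Let $p$ be any condition forcing that $\dot y\notin V[\dot G_\beta]$ and that all proper initial segments of $\dot y$ are in $\dot T$. Apply Lemma \ref{split}, with restriction to $\beta$ as the retraction. For every $z\in\cube{\omega}$ the condition $p_z=\bigcup_np_{z\res n}$ forces $\phi(z)\in\dot T$, and its image is $q=\bigcup_nq_n$. By (\ref{down}), $q$ forces that the whole range of $\phi$ is included in $\dot T$. So does any one of the $p_z$, and $p_z\le p$.

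By density, and since no reals are added, some level $Y\res\delta$ of $T$ includes a homeomorphic copy of $\cube{\omega}$. Such a copy is not Rothberger bounded, because homeomorphisms of compact spaces are uniformly continuous. Hence $Y$ is not Rothberger bounded. This proves $\BC(\cube{\kappa},\kappa)$, and Theorem \ref{main} gives $\BC_\kappa$. $\Box$

\begin{corollary}\label{alephone} The following are equiconsistent over {\sf ZFC}: there is an inaccessible cardinal; $\BC_{\aleph_1}$; ${\sf GCH}+\BC_{\aleph_1}+\neg\BC$.
\end{corollary}
\pf Apply Theorem \ref{levy} over ${\mathbf L}$ with $\kappa=\aleph_1$. For the lower bound use (\ref{known}) and the strength of the failure of Kurepa's Hypothesis, as in \cite{GS}. $\Box$
\vspace{0.1in}

The upper bound given in \cite{GS} for $\BC_{\aleph_1}$ was a 1-inaccessible cardinal.

\begin{corollary}\label{regular} If a proper class of inaccessible cardinals is consistent, then it is consistent that {\sf GCH} holds and $\BC_\kappa$ holds for all regular uncountable $\kappa$.
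\end{corollary}
\pf Assume {\sf GCH}. Let $\lambda_0=\aleph_1$, let $\lambda_{\xi+1}$ be the least inaccessible cardinal above $\lambda_\xi$, and for limit $\xi$ let $\lambda_\xi$ be the least regular cardinal above all earlier terms. Iterate with Easton support, forcing with $\Col(\lambda_\xi,<\lambda_{\xi+1})$ at stage $\xi$. By the standard factor analysis, the extension satisfies ${\sf ZFC}+{\sf GCH}$, its regular uncountable cardinals are the $\lambda_\xi$, and the stages after $\xi$ add no subsets of $\lambda_\xi$. The stages before $\xi$ leave $\lambda_{\xi+1}$ inaccessible. Now apply Theorem \ref{levy} at each stage. $\Box$

\subsection{Consistency of a negative answer to (P3).}

We arrange that large subsets of $\cube{\omega_1}$ must contain, at some level, a copy of one fixed strong measure zero set. The construction of this set uses Hurewicz's scheme for closed copies of the Baire space.

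\begin{lemma}\label{setA} Assume {\sf CH}. Some strong measure zero set $A\subseteq\cube{\omega}$ is included in no Rothberger subspace of $\cube{\omega}$.
\end{lemma}
\pf List as $(Q_\xi,g_\xi)$, $\xi<\omega_1$, all pairs consisting of a countable dense subset of $\cube{\omega}$ and a member of ${}^{\omega}\omega$. We choose dense open sets $O_\xi$ and points $a_\xi$ by recursion. At stage $\xi$, first pick $s_n\in\cube{g_\xi(n)}$ so that $O_\xi=\bigcup_n\{x:s_n\subseteq x\}$ includes the countable set
\[
\{a_\zeta:\zeta<\xi\}\cup\bigcup_{\zeta\le\xi}Q_\zeta.
\]
Put $Q=Q_\xi$, and let $\eta\le\xi$ be least with $Q_\eta=Q$.

If $\eta=\xi$, make the following choices for $Q$, once and for all. Enumerate $Q$ as $\{r_n:n<\omega\}$ and $\{O_\zeta:\zeta\le\eta\}$ as $\{W_n:n<\omega\}$. Choose nonempty clopen sets $U_s$ and points $q_s\in U_s\cap Q$, for $s\in{}^{<\omega}\omega$, so that for $s$ of length $n$ the sets $U_{s^\frown k}$, $k<\omega$:
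\begin{itemize}
\item are pairwise disjoint subsets of $(U_s\cap W_n)\setminus\{q_s,r_n\}$ of diameter at most $2^{-n}$;
\item converge to $q_s$, in the sense that each neighborhood of $q_s$ includes all but finitely many of them.
\end{itemize}
This is possible because $W_n$ is dense and open. Let $h_Q(z)$ be the point of $\bigcap_nU_{z\res n}$. Then $h_Q$ embeds ${}^{\omega}\omega$ in $(\bigcap_{\zeta\le\eta}O_\zeta)\setminus Q$. The closure of its range is obtained by adding the points $q_s$, so the range is closed in $\cube{\omega}\setminus Q$.

Whether or not $\eta=\xi$, enumerate $\{O_\zeta:\eta\le\zeta\le\xi\}$ as $\{W'_n:n<\omega\}$. Each $W'_n$ includes $Q$. We can therefore choose $z(n)>g_\xi(n)$ successively so large that $U_{z\res(n+1)}\subseteq W'_n$. Put $a_\xi=h_Q(z)$.

The set $A=\{a_\xi:\xi<\omega_1\}$ is included in every $O_\zeta$, so it has strong measure zero. Suppose that $R\supseteq A$ is a Rothberger subspace of $\cube{\omega}$. Then $R$ has empty interior, so it misses some countable dense set $Q$. The set $h_Q^{-1}[R]$ is homeomorphic to a closed subspace of $R$, and hence is Rothberger. But for every $g\in{}^{\omega}\omega$ it has a member which exceeds $g$ everywhere. So no selection from the covers $\{\{z:z(n)=k\}:k<\omega\}$, $n<\omega$, covers it. This is a contradiction. $\Box$

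\begin{theorem}\label{separate} If an inaccessible cardinal is consistent, then the following are jointly consistent with {\sf GCH}:
\begin{enumerate}
\item $\cube{\omega_1}$ has a Rothberger bounded subset of cardinality $\aleph_2$.
\item Every Rothberger space of weight at most $\aleph_1$ has at most $\aleph_1$ points.
\end{enumerate}
\end{theorem}
\pf Assume {\sf GCH}, let $\lambda$ be inaccessible, and fix $A$ as in Lemma \ref{setA}.

\underline{The forcing.} A condition of $\poset$ is a tuple $p=(\alpha_p,N_p,f_p,e_p)$ such that:
\begin{itemize}
\item $\alpha_p<\omega_1$, and $N_p$ is a family of subsets of $\alpha_p$ which contains $\emptyset$ and has strong measure zero in $\cube{\alpha_p}$;
\item $f_p$ is a countable partial function from $\lambda$ to $N_p$;
\item $e_p\in\Col(\omega_1,<\lambda)$.
\end{itemize}
Put $q\le p$ if $\alpha_q\ge\alpha_p$, $e_q\supseteq e_p$, $\dom f_q\supseteq\dom f_p$, and
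\[
\{x\cap\alpha_p:x\in N_q\}=N_p\subseteq N_q,\qquad f_q(i)\cap\alpha_p=f_p(i)\mbox{ for }i\in\dom f_p.
\]
Given a decreasing sequence $(p_n:n<\omega)$, let $f(i)$ be the union of those $f_{p_n}(i)$ that are defined, for $i\in\bigcup_n\dom f_{p_n}$. Then
\[
\Big(\sup_n\alpha_{p_n},\ \bigcup_nN_{p_n}\cup\operatorname{ran}f,\ f,\ \bigcup_ne_{p_n}\Big)
\]
is a lower bound. So $\poset$ is countably closed. Among any $\lambda$ conditions, the $\Delta$-system lemma gives two with equal first and second components and with compatible third and fourth components. So $\poset$ has the $\lambda$-chain condition. As $|\poset|=\lambda$, the extension satisfies {\sf GCH} and $\lambda=\aleph_2$. Since no reals are added, strong measure zero and the Rothberger property of ground model sets of reals are unchanged.

The set $A$ also retains the property of Lemma \ref{setA}, including for new supersets $R$. Indeed, the pairs $(Q_\xi,g_\xi)$ in its construction still list all relevant pairs, so the last paragraph of that proof applies in the extension.

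For $\beta<\lambda$ let $\poset_\beta$ consist of the conditions with $\dom f_p\subseteq\beta$ and $e_p\in\Col(\omega_1,<\beta)$. Restricting the last two components to $\beta$ is a retraction onto $\poset_\beta$, with
\[
p+q=(\alpha_q,\ N_q,\ f_q\cup(f_p\res[\beta,\lambda)),\ e_q\cup e_p).
\]

\underline{Proof of (1).} Let $G$ be generic, and put $x_i=\bigcup\{f_p(i):p\in G,\ i\in\dom f_p\}$ for $i<\lambda$. Given $p$ and $i\neq j$, we can add $i$ and $j$ to $\dom f_p$ if necessary, with value $\emptyset$. We can then raise $\alpha_p$ as far as we like, add the old $\alpha_p$ as an element to $f_p(i)$, and put the resulting set into $N_p$. So the $x_i$ are distinct, and the $\alpha_p$, $p\in G$, are unbounded in $\omega_1$. For $p\in G$ we have $\{x_i\cap\alpha_p:i<\lambda\}\subseteq N_p$. By Lemma \ref{proj}, $\{x_i:i<\lambda\}$ is Rothberger bounded.

\underline{Proof of (2).} Let $Y\subseteq\cube{\omega_1}$ have cardinality $\aleph_2$ in $V[G]$. We claim that
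\begin{equation}\label{copy}
\phi[A]\subseteq Y\res\delta\mbox{ for some }\delta<\omega_1\mbox{ and some continuous injection }\phi:\cube{\omega}\rightarrow\cube{\delta}.
\end{equation}
As in the proof of Theorem \ref{levy}, there is a $\beta<\lambda$ such that $T(Y)\in V[G\cap\poset_\beta]$, while some $y\in Y$ is outside this model. Take a $\poset_\beta$-name $\dot T$ for $T(Y)$ and a name $\dot y$ for $y$. Let $p$ be any condition forcing that $\dot y$ is not in the extension by $\poset_\beta$ and that its proper initial segments are in $\dot T$. Apply Lemma \ref{split}.

All $p_s$ with $s\in\cube{n}$ have the same first two components, say $\alpha_n$ and $N_n$. Let $\alpha=\sup_n\alpha_n$. For $z\in\cube{\omega}$ let $f_z$ and $e_z$ be the last two components of the lower bound described above for $(p_{z\res n}:n<\omega)$. Put
\[
N=\bigcup_{n<\omega}N_n\cup\{f_z(i):z\in A,\ i\in\dom f_z\}.
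\]
Fix $s$ and $i\in\dom f_{p_s}$. For $z\supseteq s$ and $n\ge|s|$ we have $f_z(i)\cap\alpha_n=f_{p_{z\res n}}(i)$. So $z\mapsto f_z(i)$ is a continuous map from the compact set $\{z:z\supseteq s\}$ to $\cube{\alpha}$. There are countably many such pairs $(s,i)$, and $A$ has strong measure zero. Hence $N$ has strong measure zero. The same equation, together with the coherence of the $N_n$, shows that $\{x\cap\alpha_n:x\in N\}=N_n$ for all $n$.

Thus for each $z\in A$ the tuple $p_z=(\alpha,N,f_z,e_z)$ is a condition below all $p_{z\res n}$, and it forces $\phi(z)\in\dot T$. These conditions have the same image in $\poset_\beta$. By (\ref{down}), each of them forces $\phi[A]\subseteq\dot T$. Now (\ref{copy}) follows by density.

If $Y$ were Rothberger, so would be its continuous image $Y\res\delta$. Then $\phi^{-1}[Y\res\delta]$, being homeomorphic to a closed subspace of $Y\res\delta$, would be a Rothberger set including $A$. This is impossible, and (2) follows from Theorem \ref{spaces}. $\Box$
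\vspace{0.1in}

Corollary \ref{underBC} and Theorem \ref{separate} show that (P3) is independent. By Corollary \ref{kurepa}, statement (2) implies that there are no Kurepa trees. So the inaccessible cardinal is necessary. It also follows that the second arrow in (\ref{known}), unlike the first, cannot be reversed in {\sf ZFC}.

\subsection{Consistency of ${\sf GCH}+\BC_{\aleph_\omega}$.}

Let ${\mathbb M}$ be the countable support iteration of Mathias forcing of length $\omega_1$, let $G$ be ${\mathbb M}$-generic, and let $G_\alpha$ be its part below $\alpha$. We use the following standard facts (see \cite{BJ}, and Section 4.2 of \cite{GS}).
\begin{enumerate}
\item[(M1)] ${\mathbb M}$ is proper, and each real of $V[G]$ lies in some $V[G_\alpha]$, $\alpha<\omega_1$. If {\sf GCH} holds in $V$, it holds in $V[G]$.
\item[(M2)] No uncountable set of reals belonging to some $V[G_\alpha]$, $\alpha<\omega_1$, has strong measure zero in $V[G]$.
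\end{enumerate}
The reason for (M2) is that such a set is not of strong measure zero after the next Mathias real, and the rest of the iteration preserves this by the Laver property.

\begin{theorem}\label{mathias} Let $\kappa$ be an uncountable strong limit cardinal of countable cofinality. Then $\BC_\kappa$ holds in $V[G]$ if, and only if, $\KH(\kappa,\aleph_1)$ fails in $V$.
\end{theorem}
\pf Let ${\mathbb B}$ be the Boolean completion of ${\mathbb M}$, and regard $G$ as a filter on it. Then $|{\mathbb B}|<\kappa$, so $\kappa$ and $\kappa^+$ are preserved. By properness a witness to $\KH(\kappa,\aleph_1)$ in $V$ remains one in $V[G]$. With (\ref{known}) this proves one direction.

Assume that $\KH(\kappa,\aleph_1)$ fails in $V$. Let $x_i$, $i<\kappa^+$, be distinct members of $\cube{\kappa}$ in $V[G]$. By Theorem \ref{main} it suffices to show that they do not form a Rothberger bounded set. Choose in $V$ a sequence of functions $b_i:\kappa\rightarrow{\mathbb B}$ with $x_i=b_i^G$. Here, for a function $s$ into ${\mathbb B}$, we let $s^G(\xi)$ be $1$ if $s(\xi)\in G$ and $0$ otherwise.

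Work in $V$, and let $(\kappa_n:n<\omega)$ increase to $\kappa$. The sets $a_i=\{b_i\res\kappa_n:n<\omega\}$ are $\kappa^+$ distinct subsets of $\bigcup_n{}^{\kappa_n}{\mathbb B}$, which has cardinality $\kappa$. So there is a countable subset $C$ of this union for which there are uncountably many sets $a_i\cap C$. As $C$ has only countably many finite subsets, the set $I$ of those $i$ for which $a_i\cap C$ is infinite is uncountable. After closing $C$ under restrictions to the $\kappa_n$, we have $a_i\subseteq C$ for all $i\in I$.

In $V[G]$ choose an injection $d:\omega\rightarrow\kappa$ with this property: whenever $s,t\in C$ have the same domain and $s^G\neq t^G$, these two sequences differ at some $d(k)$. Then the reals $x_i\circ d$, $i\in I$, are distinct. The set
\[
e=\{(s,k)\in C\times\omega:d(k)\in\dom s\mbox{ and }s^G(d(k))=1\}
\]
is a subset of a countable set of $V$. By (M1) it belongs to some $V[G_\alpha]$, $\alpha<\omega_1$. For $i\in I$,
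\[
x_i(d(k))=1\ \Longleftrightarrow\ (b_i\res\kappa_n,k)\in e\mbox{ for some }n.
\]
Therefore the uncountable set $\{x_i\circ d:i\in I\}$ belongs to $V[G_\alpha]$. By (M2) it is not of strong measure zero in $V[G]$. By Lemma \ref{proj}, $\{x_i:i<\kappa^+\}$ is not Rothberger bounded. $\Box$

\begin{corollary}\label{alephomega} Over {\sf ZFC} plus ``$\aleph_\omega$ is a strong limit cardinal'', the statements $\BC_{\aleph_\omega}$ and $\neg\KH(\aleph_\omega,\aleph_1)$ are equiconsistent. If a supercompact cardinal is consistent, then so is ${\sf GCH}+\BC_{\aleph_\omega}+\neg\BC$.
\end{corollary}
\pf The first assertion follows from (\ref{known}) and Theorem \ref{mathias}. For the second, start with a model of {\sf GCH} and Chang's Conjecture $(\aleph_{\omega+1},\aleph_\omega)\twoheadrightarrow(\aleph_1,\aleph_0)$. Levinski, Magidor and Shelah \cite{LMS} gave the first such model, and a supercompact cardinal suffices for one (\cite{EH}, Section 3).

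Given $\aleph_{\omega+1}$ subsets of $\aleph_\omega$, color each pair by its least point of difference. Chang's Conjecture provides an uncountable subfamily whose pairs take only countably many colors. Its members have distinct intersections with that countable set of colors. So $\KH(\aleph_\omega,\aleph_1)$ fails. Now apply Theorem \ref{mathias} and (M1). $\Box$

\section{Questions}

Corollaries \ref{regular} and \ref{alephomega} were obtained in different models.

\begin{problem} Is {\sf GCH} consistent with $\BC_\kappa$ for all uncountable $\kappa$?
\end{problem}

Carlson's theorem and Corollary \ref{continuum} leave open only spaces of cardinality $2^{\aleph_0}>\aleph_\omega$.

\begin{problem} Is every strong measure zero metric space equinumerous with a strong measure zero set of reals?
\end{problem}

The space in Corollary \ref{kurepa} is not a subgroup.

\begin{problem} Does $\KH(\kappa,\aleph_1)$ imply that some subgroup of $\cube{\kappa}$ with more than $\kappa$ elements is a Rothberger space?
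\end{problem}

\begin{thebibliography}{99}

\bibitem{BJ} T. Bartoszy\'nski and H. Judah, \emph{Set Theory: On the structure of the real line}, {\bf A K Peters}, 1995.

\bibitem{Borel} E. Borel, \emph{Sur la classification des ensembles de mesure nulle}, {\bf Bulletin de la Soci\'et\'e Math\'ematique de France} 47 (1919), 97--125.

\bibitem{Carlson} T.J. Carlson, \emph{Strong measure zero and strongly meager sets}, {\bf Proceedings of the American Mathematical Society} 118 (1993), 577--586.

\bibitem{Devlin} K.J. Devlin, \emph{Constructibility}, {\bf Springer-Verlag}, 1984.

\bibitem{DT} R.R. Dias and F.D. Tall, \emph{Indestructibility of compact spaces}, arXiv:1211.1719.

\bibitem{EH} M. Eskew and Y. Hayut, \emph{Global Chang's Conjecture and singular cardinals}, arXiv:1812.11768.

\bibitem{GS} F. Galvin and M. Scheepers, \emph{Borel's Conjecture in topological groups}, {\bf The Journal of Symbolic Logic} 78 (2013), 168--184; arXiv:1107.5383.

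\bibitem{JW} I. Juh\'asz and W. Weiss, \emph{On a problem of Sikorski}, {\bf Fundamenta Mathematicae} 100 (1978), 223--227.

\bibitem{LS} C. Lambie-Hanson and \v{S}. Stejskalov\'a, \emph{Kurepa trees, continuous images, and perfect set properties}, arXiv:2411.19839.

\bibitem{laver} R. Laver, \emph{On the consistency of Borel's conjecture}, {\bf Acta Mathematica} 137 (1976), 151--169.

\bibitem{LMS} J.-P. Levinski, M. Magidor and S. Shelah, \emph{Chang's conjecture for $\aleph_{\omega}$}, {\bf Israel Journal of Mathematics} 69 (1990), 161--172.

\bibitem{NyikosTrees} P.J. Nyikos, \emph{Various topologies on trees}, in {\bf Proceedings of the Tennessee Topology Conference}, World Scientific, 1997, 167--198.

\bibitem{NyikosNA} P.J. Nyikos, \emph{On some non-Archimedean spaces of Alexandroff and Urysohn}, {\bf Topology and its Applications} 91 (1999), 1--23.

\bibitem{Scheepers} M. Scheepers, \emph{On a conjecture for $\aleph_0$-bounded groups}, arXiv:1808.07613.

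\bibitem{sierpinski} W. Sierpi\'nski, \emph{Sur un ensemble non d\'enombrable, dont toute image continue est de mesure nulle}, {\bf Fundamenta Mathematicae} 11 (1928), 301--304.

\bibitem{silver} J.H. Silver, \emph{The independence of Kurepa's conjecture and two-cardinal conjectures in model theory}, {\bf Proceedings of Symposia in Pure Mathematics} 13:1 (1971), 383--390.

\end{thebibliography}
\end{document}
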